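\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gr}{\mathbf{Gray}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\To}{\Rightarrow}
\newcommand{\TO}{\Rrightarrow}

\title[Monoidal Eilenberg-Moore bicategories]{Monoidal Structures on Eilenberg-Moore Bicategories via Inserters and Equifiers}
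\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We give a short proof of Miranda's theorem that the pseudoalgebras for an opmonoidal pseudomonad form a monoidal bicategory, which is braided, sylleptic or symmetric when the pseudomonad is. We build the bicategory of pseudoalgebras from inserters and equifiers, and show that each of these inherits the structure. One argument covers all four cases, and no strictification of monoidal structures is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Context and goals}

\noindent The algebras for an opmonoidal monad form a monoidal category \cite{Moerdijk, McCrudden}. Miranda \cite{Miranda} proved the two-dimensional version of this fact, together with its extensions to braidings, syllepses and symmetries. The dual statement plays a role in bicategorical models of linear logic \cite{FGH}.

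Miranda's proof first strictifies the base, and then constructs a $\Gr$-tensor product of pseudomonads. It shows that the Eilenberg-Moore construction is lax monoidal for this tensor product, with values in an auxiliary $2$-category whose $2$-cells are congruence classes. The pentagon and triangle laws are then checked by pasting calculations, and braidings need a further argument. Our goal is to reach the same conclusion without any of these steps.

\subsection{Summary of main results and contributions}

\noindent Theorem \ref{main} lifts a monoidal, braided, sylleptic or symmetric structure on a bicategory $\A$ to the bicategory $\A^S$ of pseudoalgebras, in such a way that the forgetful functor preserves it strictly. Corollary \ref{semistrict} shows that when $\A$ is a $\Gr$-monoid, the associator and unitors of $\A^S$ are $2$-natural isomorphisms obeying the axioms of a monoidal category exactly. These statements contain Theorems 5.2.5 and 6.3.2 and Corollary 6.3.3 of \cite{Miranda}. They also cover arbitrary monoidal bicategories, which are reached there by transport along a biequivalence.

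We take only definitions from \cite{Miranda}. Besides coherence for bicategories and pseudofunctors and the calculus of mates, we cite one result. This is the existence of the tricategory in which opmonoidal pseudomonads are defined (Proposition \ref{tricat}).

\subsection{Key ideas and techniques}

\subsubsection{One dimension at a time}

\noindent A pseudoalgebra consists of a $1$-cell, two $2$-cells and some equations. We adjoin these in turn. The axioms for an opmonoidal pseudofunctor let us adjoin the $1$-cell, those for monoidal transformations let us adjoin the $2$-cells, and those for monoidal modifications let us impose the equations. This categorifies the lifting of inserters and equifiers studied by Lack \cite{Lack}. Bicategories of algebras are also built in layers in \cite{AFMVW}, for a different purpose.

\subsubsection{Reduction to identity morphisms}

\noindent For the first step we work in a comma bicategory, whose objects are the morphisms $FX\to X'$. At the objects $1_{FX}$, the equations to be proved are the axioms for $F$ themselves. Naturality then gives them at all objects. For monoidal structures without a braiding, the resulting Proposition \ref{comma} is dual to a theorem of Garner and Shulman \cite[Section 14.1]{GS}. We prove it in full, in all four cases.

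\subsubsection{Faithfulness on $2$-cells}

\noindent Once the structure has been lifted, its axioms hold because the forgetful functor is locally faithful. Miranda uses this observation for braidings, syllepses and symmetries. We use it for all of the axioms. The forgetful functor also reflects identity $2$-cells, and this accounts for the strictness found over a $\Gr$-monoid.

\subsection{Conventions}

\subsubsection{Notation}

\noindent Juxtaposition denotes horizontal composition and whiskering, and a dot denotes vertical composition. A pseudonatural transformation $p:F\To G$ has naturality cells $p_f:p_Y\,Ff\To Gf\,p_X$ for $f:X\to Y$. As coherence permits, we omit the constraint cells of bicategories and pseudofunctors, including those of $\otimes$. We do not assume that they are identities.

The adjoint of an adjoint equivalence $f$ is written $f^\bullet$. If $\varphi:y\,f\To f'x$ is invertible and $f,f'$ are adjoint equivalences, then $\varphi^\bullet:x\,f^\bullet\To f'^\bullet y$ denotes the mate of $\varphi^{-1}$, which is again invertible. Our sources orient invertible cells and adjoint equivalences in different ways; inverses and mates translate between them.

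\subsubsection{The four cases}

\noindent From Section \ref{definitions} onwards, the word \emph{monoidal} is to be read throughout in one of four senses: plain, braided, sylleptic or symmetric. The same goes for \emph{opmonoidal}. Cells which are not part of the chosen structure are to be ignored.

\section{Review of the one-dimensional argument}

\noindent Let $(S,\eta,\mu)$ be an opmonoidal monad on a monoidal category $\A$, with structure maps $\chi:S(X\otimes Y)\to SX\otimes SY$ and $\iota:SI\to I$. The category of all pairs $(X,x:SX\to X)$ is monoidal, with tensor product $(x\otimes y)\chi$ and unit $\iota$. Its forgetful functor $U$ is strict monoidal, and the maps $x$ form a monoidal transformation $\xi:SU\To U$.

The algebras are the objects at which $\xi\cdot\eta U$ agrees with $1_U$ and $\xi\cdot S\xi$ agrees with $\xi\cdot\mu U$. But two monoidal transformations into a strict monoidal functor agree at the unit, and they agree at a tensor product whenever they agree at its factors. So the algebras form a monoidal subcategory.

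In dimension two the algebra laws become isomorphisms, subject to laws of their own. The argument therefore acquires one more layer.

\section{Compatibility between pseudomonads and monoidal structures}\label{definitions}

\noindent This section recalls the standard definitions, in a notation which treats the associator, unitors and braiding alike.

\subsection{Monoidal bicategories}

\noindent A monoidal bicategory $\A$ has pseudofunctors $\otimes:\A\times\A\to\A$ and $I:\mathbf 1\to\A$. A \emph{word} is an expression built from $\otimes$, $I$ and distinct variables. Each word $t$ determines a pseudofunctor $\A^n\to\A$, whose value on a tuple $X$ we write $t(X)$. The \emph{structural $1$-cells} are pseudonatural adjoint equivalences $a:s\To t$ between words, namely
\[
\alpha:(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z),\quad \lambda:I\otimes X\to X,\quad \rho:X\otimes I\to X,\quad \beta:X\otimes Y\to Y\otimes X.
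\]
The \emph{structural $2$-cells} are the following invertible modifications.
\begin{align*}
\pi&:(1\otimes\alpha)\,\alpha\,(\alpha\otimes1)\TO\alpha\,\alpha
& R&:(1\otimes\beta)\,\alpha\,(\beta\otimes1)\TO\alpha\,\beta\,\alpha\\
\mathfrak m&:(1\otimes\lambda)\,\alpha\TO\rho\otimes1
& R'&:(\beta\otimes1)\,\alpha^\bullet(1\otimes\beta)\TO\alpha^\bullet\beta\,\alpha^\bullet\\
\mathfrak l&:\lambda\otimes1\TO\lambda\,\alpha
& \sigma&:\beta\,\beta\TO1\\
\mathfrak r&:(1\otimes\rho)\,\alpha\TO\rho
\end{align*}
The cells $\beta,R,R'$ are present from the braided case onwards, and $\sigma$ from the sylleptic case onwards. The axioms are equations between pastings of these data \cite{GurskiBook, GurskiLoop, GO}. We need to know the shape of only two of them, the left and right normalisation axioms of \cite[Definition 4.1]{GurskiBook}. The left one has a single face $1_W\otimes\mathfrak l_{X,Y}$, and the right one has a single face $\mathfrak r_{X,Y}\otimes1_W$. All of their other faces are built from $\pi$, $\mathfrak m$ and naturality cells of $\alpha$.

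A functor between monoidal bicategories is \emph{strict monoidal} if it is a strict functor which preserves all of the above data on the nose.

\subsection{Opmonoidal pseudofunctors and the cells between them}

\begin{definition}\label{opmon}
\emph{Opmonoidal data} on a pseudofunctor $F:\K\to\A$ between monoidal bicategories consist of the following.
\begin{itemize}
\item Pseudonatural transformations $\chi:F(X\otimes Y)\to FX\otimes FY$ and $\iota:FI\to I$. These determine $\chi^t:Ft(X)\to t(FX)$ for every word $t$, by $\chi^X=1$, $\chi^I=\iota$ and $\chi^{s\otimes t}=(\chi^s\otimes\chi^t)\chi$.
\item An invertible modification $\omega^a:\chi^t\,Fa\TO a\,\chi^s$ for each structural $1$-cell $a:s\To t$.
\end{itemize}
Each edge in the boundary of $\pi$, $\mathfrak m$, $R$, $R'$ or $\sigma$ then has a cell of the same shape. To $\alpha^\bullet$ we assign $(\omega^\alpha)^\bullet$. To the edge $a(w)$ obtained by substituting a tuple of words $w$ into $a$, and to the edge $a\otimes 1$, we assign
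\begin{align}
\omega^{a(w)}&=(a_{\chi^w}^{-1}\,\chi^s)\cdot(t(\chi^w)\,\omega^a),\label{subst}\\
\omega^{a\otimes1}&=((\omega^a\otimes1)\,\chi)\cdot((\chi^t\otimes1)\,\chi_{a,1}),\label{tens}
\end{align}
and symmetrically for $1\otimes a$. Pasting these defines $\omega^e$ for a path of edges $e$. We call $F$ \emph{opmonoidal} if
\begin{equation}\label{functoraxiom}
(\Theta_{FX}\,\chi^s)\cdot\omega^e=\omega^{e'}\cdot(\chi^t\,F\Theta_X)
\end{equation}
whenever $\Theta:e\TO e':s\To t$ is one of $\pi,\mathfrak m,R,R',\sigma$.
\end{definition}

\noindent The cells $\omega^\alpha,\omega^\lambda,\omega^\rho,\omega^\beta$ are called $\omega,\gamma,\delta,\Omega$ in \cite{Miranda}. For $\pi$ and $\mathfrak m$, Equation \eqref{functoraxiom} gives the two axioms of an oplax trihomomorphism. For $R$, $R'$ and $\sigma$ it gives the axioms displayed in Definitions 6.1.1 and 6.1.3 of \cite{Miranda}; see also \cite{DS}. No axiom is imposed for $\mathfrak l$ or $\mathfrak r$. A strict monoidal functor is opmonoidal, with identities for $\chi$, $\iota$ and $\omega^a$.

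\begin{definition}\label{montrans}
Let $F,G:\K\to\A$ carry opmonoidal data. A \emph{monoidal transformation} is a pseudonatural transformation $p:F\To G$ with invertible modifications
\[
p^\otimes:\chi_G\,p_{X\otimes Y}\TO(p_X\otimes p_Y)\chi_F,\qquad p^I:\iota_G\,p_I\TO\iota_F
\]
satisfying the following condition. Define $p^t:\chi^t_G\,p_{t(X)}\TO t(p_X)\chi_F^t$ for all words by $p^X=1$ and $p^{s\otimes t}=((p^s\otimes p^t)\chi_F)\cdot((\chi_G^s\otimes\chi_G^t)p^\otimes)$. Then for each structural $1$-cell $a:s\To t$ we have the commutative cube
\begin{equation}\label{cube}
(a\,p^s)\cdot(\omega^a_G\,p_{s(X)})\cdot(\chi^t_G\,p_a)=(a_{p}^{-1}\chi^s_F)\cdot(t(p)\,\omega^a_F)\cdot(p^t\,Fa).
\end{equation}
A modification $\Gamma:p\TO q$ between monoidal transformations is \emph{monoidal} if
\begin{equation}\label{monmod}
q^\otimes\cdot(\chi_G\,\Gamma_{X\otimes Y})=((\Gamma_X\otimes\Gamma_Y)\chi_F)\cdot p^\otimes,\qquad q^I\cdot(\iota_G\,\Gamma_I)=p^I.
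\end{equation}
\end{definition}

\noindent The next result is obtained from \cite{GG} by restricting to one-object tricategories and reversing the $1$-cells of each monoidal bicategory.

\begin{proposition}[Garner and Gurski]\label{tricat}
In the plain case, these cells form a tricategory whose operations lift those of the tricategory of bicategories. In particular:
\begin{enumerate}
\item Opmonoidal pseudofunctors compose. Monoidal transformations include the identities, and are closed under composition and under whiskering by opmonoidal pseudofunctors.
\item Monoidal modifications are closed under composition and whiskering. They include the constraint cells, and the interchanger $(q_{p_X})_X$ of any two horizontally composable monoidal transformations $p$ and $q$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{braidedclosure}
Here $\chi_{GF}=\chi_G\,G\chi_F$. The cell $(qp)^\otimes$ of a composite is the pasting of $q^\otimes$ with $p^\otimes$, and $(Gp)^\otimes$ is the pasting of $G(p^\otimes)$ with the naturality cell of $\chi_G$ at $(p_X,p_Y)$. In the presence of a braiding, $\omega^\beta_{GF}$ is the pasting of $G\omega^\beta_F$ with $\omega^\beta_G$.

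We shall need that composites $qp$, whiskerings $Gp$, and whiskerings $pH$ by a strict monoidal $H$ still satisfy \eqref{cube} for $a=\beta$. The cube for $qp$ is glued from those for $p$ and $q$, along their common face $\omega^\beta$. The cube for $Gp$ is glued from the image under $G$ of the cube for $p$ and the modification axiom for $\omega^\beta_G$ at $(p_X,p_Y)$, along their common face $G\beta_{p_X,p_Y}$. The cube for $pH$ is that for $p$ at $(HX,HY)$. So all three commute. We shall never need \eqref{functoraxiom} for a composite pseudofunctor.
\end{remark}

\subsection{Opmonoidal pseudomonads and their pseudoalgebras}

\begin{definition}[{\cite[Definitions 3.1.2 and 6.1.7]{Miranda}}]
An \emph{opmonoidal pseudomonad} on a monoidal bicategory $\A$ is a pseudomonad in which $S:\A\to\A$ is opmonoidal, $\eta:1\To S$ and $\mu:S^2\To S$ are monoidal transformations, and the constraints
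\[
\mathbf a:\mu_X\,S\mu_X\TO\mu_X\,\mu_{SX},\qquad \mathbf l:\mu_X\,S\eta_X\TO1,\qquad \mathbf r:1\TO\mu_X\,\eta_{SX}
\]
are monoidal modifications.
\end{definition}

\begin{definition}
A \emph{pseudoalgebra} consists of a morphism $x:SX\to X$ and invertible $2$-cells $x_0:x\,\eta_X\To1$ and $x_2:x\,Sx\To x\,\mu_X$ such that
\begin{equation}\label{algebra}
\begin{aligned}
(x\,\mathbf a)\cdot(x_2\,S\mu_X)\cdot(x\,Sx_2)&=(x_2\,\mu_{SX})\cdot(x\,\mu_x)\cdot(x_2\,S^2x),\\
(x\,\mathbf l)\cdot(x_2\,S\eta_X)&=x\,Sx_0,\\
(x_2\,\eta_{SX})\cdot(x\,\eta_x)&=(x\,\mathbf r)\cdot(x_0\,x).
\end{aligned}
\end{equation}
A \emph{pseudomorphism} consists of $f:X\to Y$ and an invertible $\varphi:y\,Sf\To f\,x$ such that
\begin{equation}\label{morphism}
y_0\,f=(f\,x_0)\cdot(\varphi\,\eta_X)\cdot(y\,\eta_f),\qquad
(\varphi\,\mu_X)\cdot(y\,\mu_f)\cdot(y_2\,S^2f)=(f\,x_2)\cdot(\varphi\,Sx)\cdot(y\,S\varphi).
\end{equation}
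It is \emph{tight} if $f$ is an identity. A $2$-cell $(f,\varphi)\To(g,\psi)$ is a $2$-cell $\tau:f\To g$ such that $(\tau x)\cdot\varphi=\psi\cdot(y\,S\tau)$. These form the bicategory $\A^S$, with forgetful functor $U^S:\A^S\to\A$.
\end{definition}

\section{Interaction of monoidal structures with inserters and equifiers}

\noindent Throughout this section $\K$ and $\A$ are monoidal bicategories, and $F:\K\to\A$ is a pseudofunctor with opmonoidal data.

\subsection{Adjoining a $1$-cell}

\noindent The \emph{comma bicategory} $F\dn\A$ has as objects the triples $(X,X',x:FX\to X')$, which we abbreviate to $x$. A $1$-cell $u=(f,f',\varphi):x\to y$ is given by an invertible $2$-cell as below, called its \emph{square}.
\[
\begin{tikzcd}
FX\arrow[r,"Ff"]\arrow[d,"x"'] & FY\arrow[d,"y"]\arrow[dl,Rightarrow,shorten <=8pt,shorten >=8pt,"\varphi"']\\
X'\arrow[r,"f'"'] & Y'
\end{tikzcd}
\]
These compose by pasting. A $2$-cell $(f,f',\varphi)\To(g,g',\psi)$ is a pair $\tau:f\To g$, $\tau':f'\To g'$ such that
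\begin{equation}\label{cylinder}
(\tau'x)\cdot\varphi=\psi\cdot(y\,F\tau).
\end{equation}
The projection $P=(P_1,P_2):F\dn\A\to\K\times\A$ is strict and locally faithful. Given parallel $1$-cells $u$ and $v$, we say that a $2$-cell $Pu\To Pv$ \emph{lifts} if it satisfies \eqref{cylinder}. The $2$-cells which lift are closed under composition, inversion and whiskering by $1$-cells of $F\dn\A$.

\begin{lemma}\label{commalemma}
\hspace{1mm}
\begin{enumerate}
\item Pseudofunctors $\LL\to F\dn\A$ correspond to triples $(H,H',h)$ consisting of pseudofunctors $H:\LL\to\K$, $H':\LL\to\A$ and a pseudonatural transformation $h:FH\To H'$. Pseudonatural transformations $(H,H',h)\To(J,J',j)$ correspond to pairs $a:H\To J$, $a':H'\To J'$ equipped with an invertible modification $j\,Fa\TO a'h$.
\item Let $k$ be a $1$-cell of $F\dn\A$. If $P_1k$ is an equivalence and the whiskering $(\tau,\tau')\,Pk$ lifts, then $(\tau,\tau')$ lifts. The same holds if $P_2k$ is an equivalence and $Pk\,(\tau,\tau')$ lifts.
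\item If $u=(f,f',\varphi)$ and $f,f'$ are adjoint equivalences, then $u$ is an adjoint equivalence with adjoint $u^\bullet=(f^\bullet,f'^\bullet,\varphi^\bullet)$ and the given units and counits.
\end{enumerate}
\end{lemma}

\begin{proof}
For part (1), the three pseudonaturality axioms for $h$ are Equation \eqref{cylinder} for the images of $2$-cells, for the compositors and for the unitors of $(H,H')$. The modification axiom is \eqref{cylinder} for the naturality cells of $(a,a')$. All other axioms can be checked after applying $P$.

For part (2), cancel the invertible square of $k$ from Equation \eqref{cylinder} for the whiskered cell. What remains is \eqref{cylinder} for $(\tau,\tau')$, whiskered by $FP_1k$ in the first case and by $P_2k$ in the second. Whiskering by an equivalence is faithful.

Part (3) is the usual argument of doctrinal adjunction \cite{KellyDoctrinal}. Substituting the definition of $\varphi^\bullet$ into \eqref{cylinder} for the unit or the counit, the equation follows from the triangle identities.
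\end{proof}

\begin{construction}\label{construction}
Let $\kappa:FP_1\To P_2$ be the tautological transformation, with $\kappa_x=x$. By Lemma \ref{commalemma} part (1), the transformations $(\kappa\otimes\kappa)\chi$ and $\iota$ define a tensor product $\boxtimes$ and a unit on $F\dn\A$, lying over those of $\K\times\A$. Thus $x_1\boxtimes x_2=(x_1\otimes x_2)\chi$, and the tensor product of $1$-cells $(f_i,f_i',\varphi_i):x_i\to y_i$ has square
\begin{equation}\label{tensorsquare}
((\varphi_1\otimes\varphi_2)\,\chi)\cdot((y_1\otimes y_2)\,\chi_{f_1,f_2}).
\end{equation}
Write $t[x]$ for the value of a word $t$ on a tuple $x$ in $F\dn\A$, so that $t[x]=t(x)\chi^t$. For a structural $1$-cell $a:s\To t$, the $2$-cells
\begin{equation}\label{structuralsquare}
(a_x^{-1}\,\chi^s)\cdot(t(x)\,\omega^a)\;:\;t[x]\,Fa\To a\,s[x]
\end{equation}
form an invertible modification, since they are pasted from $\omega^a$ and the interchanger of $a$ with $\kappa$. By the same lemma they define a pseudonatural transformation $a[x]:s[x]\to t[x]$ over $a$.

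The components of this transformation are adjoint equivalences by part (3) of the lemma. They therefore extend uniquely to a pseudonatural adjoint equivalence, and by uniqueness this lies over the given one. Consequently every path $e$ built from structural $1$-cells and their adjoints has a specified pseudonatural lift $e[x]$.
\end{construction}

\begin{proposition}\label{comma}
If $F$ is opmonoidal, then Construction \ref{construction} extends to a monoidal structure on $F\dn\A$ for which $P$ is strict monoidal.
\end{proposition}

\begin{proof}
It suffices to show that each structural $2$-cell $\Theta:e\TO e':s\To t$ of $\K\times\A$ lifts to $e[x]\To e'[x]$, for every tuple $x$. Indeed $P$ then preserves all of the data strictly. As $P$ is locally faithful, the lifts are modifications and satisfy every axiom which holds in $\K\times\A$.

Let $\Theta$ be one of $\pi,\mathfrak m,R,R',\sigma$, and consider first a tuple $g$ of objects $g_i=(X_i,FX_i,1_{FX_i})$. Then $w[g]=\chi^w$ for every word $w$, and the square of $a[g]$ is $\omega^a$. Formula \eqref{structuralsquare} at $x=\chi^w$ is \eqref{subst}, and formula \eqref{tensorsquare} for $a[g]$ and an identity is \eqref{tens}. So the squares of $e[g]$ and $e'[g]$ are $\omega^e$ and $\omega^{e'}$. Equation \eqref{cylinder} for $\Theta_{Pg}$ is therefore the axiom \eqref{functoraxiom}.

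Now let $x$ be any tuple, with $x_i:FX_i\to X_i'$. There are $1$-cells $k_i=(1_{X_i},x_i,1):g_i\to x_i$. Write $e[k]:e[x]\,s[k]\To t[k]\,e[g]$ for the naturality cell of $e[-]$ at $k$. Since $\Theta$ is a modification,
\[
\Theta_{Px}\,P(s[k])=P(e'[k])^{-1}\cdot\big(P(t[k])\,\Theta_{Pg}\big)\cdot P(e[k]).
\]
All three factors on the right lift. The first component of $s[k]$ is $s(1,\dots,1)\cong1$, so $\Theta_{Px}$ lifts by Lemma \ref{commalemma} part (2).

For $\mathfrak l$ and $\mathfrak r$ we adapt Kelly's argument for the redundancy of two unit axioms \cite{Kelly64}. Take $W=I$ in the left normalisation axiom, and give each $1$-cell in it its specified lift. Every face other than $1_I\otimes\mathfrak l$ is invertible and is now known to lift. Hence so does $1_I\otimes\mathfrak l$, whiskered by certain equivalences, and these may be cancelled by Lemma \ref{commalemma} part (2). By naturality, the whiskering $\mathfrak l\,\lambda$ is a composite of $\lambda\,(1_I\otimes\mathfrak l)$ with naturality cells of $\lambda$ and their inverses. So it lifts, and cancelling $\lambda$ shows that $\mathfrak l$ lifts. The right normalisation axiom and $\rho$ deal with $\mathfrak r$ in the same way.
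\end{proof}

\noindent For $S:\A\to\A$, the \emph{inserter} $\mathrm{Ins}(S)$ is the sub-bicategory of $S\dn\A$ consisting of those cells whose two projections to $\A$ are equal. It has a projection $U:\mathrm{Ins}(S)\to\A$, and $\kappa$ restricts to a pseudonatural transformation $\xi:SU\To U$.

\begin{corollary}\label{inserter}
If $S$ is opmonoidal, then $\mathrm{Ins}(S)$ is monoidal, $U$ is strict monoidal, and $\xi$ is a monoidal transformation with $\xi^\otimes$ and $\xi^I$ identities.
\end{corollary}

\begin{proof}
The diagonal of $\A\times\A$ is closed under all of the structure, and hence so is its preimage under $P$. The equations $\xi_{x\boxtimes y}=(\xi_x\otimes\xi_y)\chi$ and $\xi_I=\iota$ of pseudonatural transformations are the definitions of the tensor product and unit. Equation \eqref{cube} for $\xi$ says that the square of $a[x]$ is \eqref{structuralsquare}, which is its definition.
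\end{proof}

\subsection{Adjoining a $2$-cell}

\noindent Let $u=(f,f',\varphi):x\to y$ and $\tilde u=(f,f',\tilde\varphi):\tilde x\to\tilde y$ be $1$-cells of $F\dn\A$ with the same projections. Given invertible $2$-cells $\theta:x\To\tilde x$ and $\zeta:y\To\tilde y$ of $\A$, we say that $(\theta,\zeta)$ \emph{carries $u$ to $\tilde u$} if
\begin{equation}\label{carry}
\tilde\varphi\cdot(\zeta\,Ff)=(f'\theta)\cdot\varphi.
\end{equation}
This relation is clearly compatible with composing and inverting the pairs $(\theta,\zeta)$. We write $\theta_1\boxtimes\theta_2=(\theta_1\otimes\theta_2)\chi$, and similarly $t[\theta]=t(\theta)\chi^t$.

\begin{lemma}\label{carrylemma}
\hspace{1mm}
\begin{enumerate}
\item If $(\theta_i,\zeta_i)$ carries $u_i$ to $\tilde u_i$ for $i=1,2$, then $(\theta_1\boxtimes\theta_2,\zeta_1\boxtimes\zeta_2)$ carries $u_1\boxtimes u_2$ to $\tilde u_1\boxtimes\tilde u_2$.
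\item For a structural $1$-cell $a:s\To t$ and a tuple $\theta:x\To\tilde x$, the pair $(s[\theta],t[\theta])$ carries $a[x]$ to $a[\tilde x]$.
\item If $(\theta,\zeta)$ carries $u$ to $\tilde u$ and $f,f'$ are adjoint equivalences, then $(\zeta,\theta)$ carries $u^\bullet$ to $\tilde u^\bullet$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part (1), tensor the two instances of \eqref{carry} and paste with $\chi_{f_1,f_2}$. Part (2) is the naturality of $a_x$ in the $2$-cell $\theta$, pasted with $\omega^a$. For part (3), rewrite \eqref{carry} as $(\zeta\,Ff)\cdot\varphi^{-1}=\tilde\varphi^{-1}\cdot(f'\theta)$ and take mates.
\end{proof}

\noindent Let $U:\K\to\A$ be strict monoidal. A monoidal transformation $p:F\To U$ gives a pseudofunctor $\hat p:\K\to F\dn\A$, with $\hat pX=p_X$ and $\hat pf=(f,Uf,p_f)$. As $U$ is strict, the cells $p^t$ take the form $p_{t(X)}\To t[p_X]$, and $p^{s\otimes t}=(p^s\boxtimes p^t)\cdot p^\otimes$. The modification axiom for $p^\otimes$ and Equation \eqref{cube} now read as follows.
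\begin{itemize}
\item[(M1)] The pair $(p^\otimes,p^\otimes)$ carries $\hat p(f\otimes g)$ to $\hat pf\boxtimes\hat pg$.
\item[(M2)] The pair $(p^s,p^t)$ carries $\hat p(a_X)$ to $a[p_X]$, for each structural $1$-cell $a:s\To t$.
\end{itemize}

Given two monoidal transformations $p,q:F\To U$, their \emph{iso-inserter} $\K[p,q]$ has as objects the pairs $(X,\theta)$ with $\theta:p_X\To q_X$ invertible. A $1$-cell $(X,\theta)\to(Y,\zeta)$ is a $1$-cell $f:X\to Y$ such that $(\theta,\zeta)$ carries $\hat pf$ to $\hat qf$. The $2$-cells and the composition are those of $\K$. The projection $V:\K[p,q]\to\K$ is strict and locally fully faithful, and the cells $\theta$ form an invertible modification $pV\TO qV$.

\begin{proposition}\label{isoinserter}
The bicategory $\K[p,q]$ has a monoidal structure for which $V$ is strict monoidal and the modification $pV\TO qV$ is monoidal.
\end{proposition}

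\begin{proof}
Equip $X\otimes Y$ and $I$ with the $2$-cells
\[
(q^\otimes)^{-1}\cdot(\theta\boxtimes\zeta)\cdot p^\otimes\qquad\text{and}\qquad(q^I)^{-1}\cdot p^I.
\]
These definitions are Equations \eqref{monmod} for the modification $pV\TO qV$. By induction, the value of any word $t$ on a tuple $(X,\theta)$ is $t(X)$ equipped with $(q^t)^{-1}\cdot t[\theta]\cdot p^t$.

As $V$ is locally fully faithful, all $2$-cell data and all axioms are inherited from $\K$. We need only check that tensor products of $1$-cells, structural $1$-cells and their adjoints are $1$-cells of $\K[p,q]$. For $1$-cells $f,g$ of $\K[p,q]$ and a structural $1$-cell $a$, consider the following chains, in which each arrow means `is carried to'.
\[
\begin{array}{ccccccc}
\hat p(f\otimes g)&\rightsquigarrow&\hat pf\boxtimes\hat pg&\rightsquigarrow&\hat qf\boxtimes\hat qg&\rightsquigarrow&\hat q(f\otimes g)\\[2pt]
\hat p(a_X)&\rightsquigarrow&a[p_X]&\rightsquigarrow&a[q_X]&\rightsquigarrow&\hat q(a_X)
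\end{array}
\]
The outer steps are (M1) and (M2) for $p$, and their inverses for $q$. The middle steps are parts (1) and (2) of Lemma \ref{carrylemma}. In each row the composite pair consists of the $2$-cells assigned above to the source and target, as required. The unit pseudofunctor is the nullary case of the first row. Finally $\hat p(a^\bullet)=\hat p(a)^\bullet$, since the naturality cell $p_{a^\bullet}$ is the mate of $p_a^{-1}$, and likewise for $q$. So part (3) of the lemma deals with the adjoints.
\end{proof}

\subsection{Imposing an equation}

\begin{proposition}\label{equifier}
Let $U:\K\to\A$ be strict monoidal, and let $\Gamma,\Delta:p\TO q:F\To U$ be monoidal modifications. Their \emph{equifier}, the full sub-bicategory of $\K$ on the objects $X$ with $\Gamma_X=\Delta_X$, is a monoidal bicategory whose inclusion is strict monoidal.
\end{proposition}

\begin{proof}
By \eqref{monmod} we have $\Gamma_I=(q^I)^{-1}\cdot p^I$ and $\Gamma_{X\otimes Y}=(q^\otimes)^{-1}\cdot(\Gamma_X\boxtimes\Gamma_Y)\cdot p^\otimes$, and the same formulas hold for $\Delta$. So the equifier contains $I$ and is closed under $\otimes$. Being full, it inherits the remaining structure.
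\end{proof}

\section{Lifting monoidal structures and symmetries to pseudoalgebras}

\subsection{The lifting theorem}

\begin{theorem}\label{main}
Let $S$ be an opmonoidal (resp.\ braided, sylleptic, symmetric opmonoidal) pseudomonad on $\A$. Then $\A^S$ is a monoidal (resp.\ braided, sylleptic, symmetric monoidal) bicategory, and $U^S:\A^S\to\A$ preserves this structure strictly. The tensor product of two pseudoalgebras has structure map $(x\otimes y)\chi$, and the unit has structure map $\iota$.
\end{theorem}

\begin{proof}
By Corollary \ref{inserter}, the bicategory $\E_0=\mathrm{Ins}(S)$ is monoidal, $U:\E_0\to\A$ is strict monoidal, and $\xi:SU\To U$ is a monoidal transformation. We keep the same names for restrictions along strict monoidal functors. By Proposition \ref{tricat} and Remark \ref{braidedclosure}, the composites
\[
\xi\circ\eta U,\ 1_U\ :\ U\To U\qquad\text{and}\qquad \xi\circ S\xi,\ \xi\circ\mu U\ :\ S^2U\To U
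\]
are monoidal transformations. Two applications of Proposition \ref{isoinserter} give monoidal bicategories
\[
\E_1=\E_0[\xi\circ\eta U,\,1_U],\qquad \E_2=\E_1[\xi\circ S\xi,\,\xi\circ\mu U]
\]
with strict monoidal projections. An object of $\E_2$ is a quadruple $(X,x,x_0,x_2)$. The two conditions \eqref{carry} on its $1$-cells are Equations \eqref{morphism}, and its $2$-cells are those of $\E_0$. Hence $\A^S$ is the full sub-bicategory of $\E_2$ defined by Equations \eqref{algebra}.

On $\E_2$ the cells $x_0$ and $x_2$ are the components of monoidal modifications, again by Proposition \ref{isoinserter}. So are $\mathbf a$, $\mathbf l$ and $\mathbf r$ by hypothesis. So are $\mu_x$ and $\eta_x$, which are the interchangers of $\mu$ and $\eta$ with $\xi$. By Proposition \ref{tricat} part (2), each line of \eqref{algebra} therefore equates the components of two parallel monoidal modifications. These go between monoidal transformations $S^3U\To U$ in the first line, and $SU\To U$ in the other two. Three applications of Proposition \ref{equifier} complete the proof.
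\end{proof}

\subsection{The semi-strict case}

\noindent A $\Gr$-monoid is a monoidal bicategory which is a $2$-category, whose tensor product and unit are cubical, and in which the adjoint equivalences $\alpha,\lambda,\rho$ and the modifications $\pi,\mathfrak m,\mathfrak l,\mathfrak r$ are identities. A \emph{$\Gr$-pseudomonoid} \cite[Definition 5.2.3]{Miranda} is defined in the same way, except that $\alpha,\lambda,\rho$ may be any $2$-natural isomorphisms.

\begin{corollary}\label{semistrict}
If the monoidal bicategory underlying $\A$ is a $\Gr$-monoid, then the one underlying $\A^S$ is a $\Gr$-pseudomonoid. Its associator and unitors have tight components.
\end{corollary}

\begin{proof}
If a $2$-cell $(f,\varphi)\To(g,\psi)$ of $\A^S$ lies over an identity, then $f=g$ and its defining equation reads $\varphi=\psi$. So it is an identity. Since $U^S$ is strict monoidal, this applies to
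\begin{itemize}
\item the constraints of the bicategory $\A^S$, which is thus a $2$-category;
\item those constraints of the tensor product and unit which cubicality requires to be identities;
\item the naturality cells, units and counits of $\alpha,\lambda,\rho$, which are thus $2$-natural isomorphisms;
\item the components of $\pi,\mathfrak m,\mathfrak l,\mathfrak r$.
\end{itemize}
The components of $\alpha,\lambda,\rho$ lie over identity $1$-cells, so they are tight.
\end{proof}

\begin{remark}
This is the structure described in \cite[Theorem 5.2.5]{Miranda}. By the formulas in the proof of Proposition \ref{isoinserter}, the unit constraint of $x\boxtimes y$ is the pasting of $\eta^\otimes$ with $x_0\otimes y_0$. Its multiplication constraint is the pasting of $\chi_{x,y}$, $x_2\otimes y_2$ and $(\mu^\otimes)^{-1}$. The unit object has constraints $\eta^I$ and $(\mu^I)^{-1}$.

In a $\Gr$-monoid with $f\otimes g=(1\otimes g)(f\otimes1)$, the omitted constraints $t[x]\cong t(x)\chi^t$ are interchangers. Restoring them in \eqref{structuralsquare}, the associator is $\omega^\alpha$ pasted with the interchanger of $x$ and $\chi_{Y,Z}$. The left unitor is a whiskering of $\omega^\lambda$, and the right unitor is $\omega^\rho$ pasted with the interchanger of $x$ and $\iota$. The strictness criteria of \cite[Corollary 5.2.6]{Miranda} can be read off from these descriptions.
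\end{remark}

\section{Conclusions and future directions}

\noindent The three kinds of cell in an opmonoidal pseudomonad account for the three layers in the definition of a pseudoalgebra. Braidings and syllepses only lengthen the lists of structural cells, and symmetry only adds an axiom. We did not use the pseudomonad axioms or the particular form of Equations \eqref{algebra}. The proof thus applies to any structure obtained from $\mathrm{Ins}(S)$ by the operations of Propositions \ref{isoinserter} and \ref{equifier}.

We have not reproved the auxiliary results of \cite{Miranda} on $\Gr$-tensor products of pseudomonads, since the lifting theorem does not need them. Nor have we considered whether $\A^S$ is an Eilenberg-Moore object in the tricategory of Proposition \ref{tricat}. The presentation by inserters and equifiers suggests approaching this question one layer at a time. It would also be interesting to compare it with the $\infty$-operadic method by which Stenzel \cite{Stenzel} lifts monoidal structures to bicategories of pseudomonoids.

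\end{document}
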